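\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
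\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nh}{\mathrm{NH}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rem}{rem}

\title[Symmetric Howe duality from pairs of modules]{Categorical symmetric Howe duality from pairs of polynomial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short algebraic proof of the theorem of Khovanov, Lauda, Sussan and Yonezawa that ladder bimodules over deformed Webster algebras form a 2-representation of categorified $\gl_m$, and so induce a braid group action on homotopy categories. We realize these algebras as endomorphism algebras of pairs of polynomial modules, after which the black strands are controlled by division with remainder.
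\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Howe duality and braid group actions}
Symmetric Howe duality expresses the braiding on a tensor product of $m$ irreducible representations of quantum $\mathfrak{sl}_2$ through the quantum Weyl group of $\gl_m$. Khovanov, Lauda, Sussan and Yonezawa \cite{KLSY} lifted this to the categorical level. They work with deformations $W(\bs,n)$ of Webster's tensor product algebras \cite{Web1}. These are spanned by diagrams with $n$ black strands and $m$ red strands labelled by $\bs=(s_1,\dots,s_m)$, where both colours may carry dots.

Their main result is that an explicit assignment $\Psi$ of \emph{ladder bimodules} and maps between them is a 2-representation of the categorified quantum group $\cU=\cU(\gl_m)$. It follows that Rickard complexes give a braid group action on homotopy categories of $W(\bs,n)$-modules, which extends to braid cobordisms when $\bs=(1^m)$. This settled a conjecture of Khovanov and Sussan, who had treated $W(1^m,1)$ in \cite{KS}. We reprove both statements, for all $\bs$ and $n$ and over any field, as Theorems~\ref{thm:2rep} and~\ref{thm:braid}.

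\subsection{Earlier proofs}
We know of two proofs. The original one checks by thick calculus that the proposed maps are bimodule homomorphisms, and then verifies the relations of $\cU$ with arbitrarily many black strands present. The $\cE\cF$ decomposition is obtained indirectly, from an argument of Cautis and the main theorem of \cite{CL}.

The second proof is due to Webster \cite{Web2}, and it is the closest to ours. He interprets the algebras through equivariant perverse sheaves on a space of quiver representations, and matches the ladder bimodules with convolution functors. The action is then inherited from a sheaf-theoretic form of the flag 2-representation of Khovanov and Lauda \cite{KL3}. His theorem also covers Webster algebras of higher rank in type $A$, which we do not consider.

\subsection{Pairs of polynomial modules}
We keep Webster's idea that the action should be inherited from the flag 2-representation, which is the case $n=0$. In place of a sheaf we use a principal ideal in a polynomial ring. There are three steps.

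\begin{enumerate}
\item To an arrangement $\bi$ of red and black strands we attach a pair $q_\bi P\subset P$, where $P$ is the ring of dots and $q_\bi$ is a product of resultants. Comparing leading terms shows that $W(\bs,n)$ is the full endomorphism algebra of the sum $L_\bs$ of these pairs (Theorem~\ref{thm:end}).
\item Splitting and merging red strands become extension and restriction of scalars, and both preserve summands of sums of such pairs (Proposition~\ref{prop:res}). The only point needing an argument is that $K[z]/(f,g)$ can be presented either by $g$ acting on $K[z]/(f)$ or by $f$ acting on $K[z]/(g)$.
\item It follows formally that $\cB\mapsto\HOM(L_\bs,L_\bt\otimes\cB)$ is a 2-functor on singular Soergel bimodules (Theorem~\ref{thm:H}). So every bimodule map, relation and homotopy equivalence for $n=0$ gives one for all $n$.
\end{enumerate}

These steps occupy Sections~\ref{sec:W} and~\ref{sec:bim}. Section~\ref{sec:U} recalls the known case $n=0$, with a proof so that the signs can be checked. Section~\ref{sec:maps} shows that the resulting 2-functor is the $\Psi$ of \cite{KLSY}. Its formulas turn out to be instances of Lagrange interpolation.

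\subsection{Connections with other work}
The polynomial representation in Section~\ref{sec:W} is the one in \cite{KLSY}, following \cite{KL1,Web1}, and the spanning argument is that of \cite[Theorem~2.5]{KL1}. What we add is the description of its image by pairs. Lemma~\ref{lem:syl} is a special case of Fitting's lemma on two presentations of a module, visible in the Sylvester matrix. Decompositions of the same shape in categorified $\mathfrak{sl}_3$ are due to Sto\v{s}i\'c \cite{Sto}. Step (3) is a standard device in the theory of Soergel bimodules. The computation in Section~\ref{sec:U} is the usual localization to torus fixed points, as in the foam evaluation of Robert and Wagner \cite{RW}.

No result of \cite{KLSY} or \cite{Web2} is used. The proof of Theorem~\ref{thm:2rep} relies only on the standard facts in Section~\ref{sec:nh} and the polynomial representation of a KLR algebra. To deduce Theorem~\ref{thm:braid} we quote, as \cite{KLSY} does, theorems of Cautis--Kamnitzer and Elias--Krasner. We need them only for $n=0$.

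\section{The nilHecke algebra}\label{sec:nh}

\subsection{Symmetric polynomials}
Fix a field $\Bbbk$. All variables have degree $2$ and all modules are graded. The shift $\{r\}=\langle -r\rangle$ raises degrees by $r$, and $\HOM$ is the span of homogeneous maps of all degrees. We write $\add M$ for the class of direct summands of finite direct sums of shifts of $M$.

For a finite set $X$ of variables, let $\se_d(X)$ and $\sh_d(X)$ be the elementary and complete symmetric polynomials, and put $\pi_X(z)=\prod_{x\in X}(z-x)$. Let $\Lambda=\Bbbk[x_1,\dots,x_n]^{S_n}$. The nilHecke algebra $\nh_n$ is generated by the $x_r$ and the divided differences $\partial_r=(x_r-x_{r+1})^{-1}(1-\sigma_r)$. We use two classical facts \cite{Man,KLMS}.

\begin{itemize}
\item[(N1)] If $K$ is the ring of invariants of a Young subgroup, then the invariants of a smaller Young subgroup form a finite free graded $K$-module. Singling out one variable $x$ from a block $X$ gives the ring $K[x]\cong K[z]/(\pi_X)$.
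\item[(N2)] $\nh_n=\END_\Lambda(\Bbbk[x_1,\dots,x_n])$. It is a free left $\Bbbk[x_1,\dots,x_n]$-module on the $\partial_w$, $w\in S_n$, and $\partial_w\,p=w(p)\partial_w$ modulo terms involving shorter permutations.
\end{itemize}

Write division with remainder as $\phi=\quo_X(\phi)\,\pi_X+\rem_X(\phi)$. Lagrange interpolation gives
\begin{equation}\label{eq:lag}
\rem_X(\phi)=\sum_{x\in X}\phi(x)\prod_{x'\in X\setminus x}\frac{z-x'}{x-x'},
\qquad
\sum_{x\in X}\frac{\phi(x)}{\pi_{X\setminus x}(x)}=[z^{-1}]\,\frac{\phi}{\pi_X}.
\end{equation}
Here $[z^d]$ takes a coefficient of the expansion in powers of $z^{-1}$. For $\phi=z^d$ the second expression is $\sh_{d-|X|+1}(X)$.

\subsection{Thick strands}\label{sec:thick}
These are needed only to read the formulas in Section~\ref{sec:maps}. A strand of thickness $k$ with variables $X$ denotes the idempotent $x_1^{k-1}x_2^{k-2}\cdots x_{k-1}\partial_{w_0}$ of \cite{KLMS}. The operator $\partial_{w_0}$ identifies its image with $\Sym(X)$. Splitting the strand in two then becomes the inclusion $\Sym(X)\subset\Sym(X')\otimes\Sym(X'')$, with $X'$ on the left. Merging becomes
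\begin{equation}\label{eq:merge}
\phi\longmapsto\sum_{X=X'\sqcup X''}\frac{\phi(X',X'')}{\prod_{x'\in X',\,x''\in X''}(x'-x'')},
\end{equation}
where the sum is over decompositions with the given sizes.

\section{The $2$-category $\cU$ and the case of no black strands}\label{sec:U}

\subsection{Definition}
We use the conventions of \cite{MSV,KLSY}. The objects of $\cU$ are the weights $\lambda\in\Z^m$. The 1-morphisms are generated by $\cE_i$ and $\cF_i$, $1\le i<m$, which add and subtract $\epsilon_i-\epsilon_{i+1}$. Put $(a,b)=(\lambda_i,\lambda_{i+1})$. The 2-morphisms are generated by:
\begin{itemize}
\item dots $\xi$ on $\cE_i$, of degree $2$;
\item crossings $\cE_i\cE_j\to\cE_j\cE_i$, of degree $-2$, $1$, $0$ for $|i-j|=0$, $1$, $\geq2$;
\item a cup and a cap between $1_\lambda$ and $\cF_i\cE_i1_\lambda$, of degree $1+a-b$;
\item a cup and a cap between $1_\lambda$ and $\cE_i\cF_i1_\lambda$, of degree $1-a+b$.
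\end{itemize}
Downward dots, downward crossings and sideways crossings are rotations of the upward ones. The relations are as follows.

\begin{itemize}
\item[(U1)] The zigzag identities hold, and the two rotations by $180^\circ$ of a dot or crossing agree.
\item[(U2)] Upward dots and crossings satisfy the KLR relations with $Q_{i,i+1}(u,v)=v-u$, and $Q_{ij}=1$ for $|i-j|>1$.
\item[(U3)] For $i\ne j$, the sideways crossings between $\cE_i\cF_j$ and $\cF_j\cE_i$ are mutually inverse.
\item[(U4)] Let $c_d$ and $\tilde c_d$ be the bubbles with $d$ dots passing through $\cE_i\cF_i1_\lambda$ and $\cF_i\cE_i1_\lambda$. They vanish in negative degree, and in degree zero they equal $(-1)^b$ and $(-1)^{b-1}$. Fake bubbles, with $d<0$, are defined by the same rules and by $c(z)\tilde c(z)=-1$, where $c(z)=\sum_dc_dz^{-d-1}$ and $\tilde c(z)=\sum_d\tilde c_dz^{-d-1}$.
\item[(U5)] On $\cE_i\cF_i1_\lambda$, the composite of the two sideways crossings is
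\[
\Id+\sum_{d_1,d_3\ge0}\tilde c_{-2-d_1-d_3}\;\xi^{d_3}\circ\mathrm{cup}\circ\mathrm{cap}\circ\xi^{d_1}.
\]
The same holds on $\cF_i\cE_i1_\lambda$ with $c$ in place of $\tilde c$.
\end{itemize}

\subsection{The flag 2-representation}
Given a sequence $\bs$ of non-negative integers with sum $N$, divide $y_1,\dots,y_N$ into consecutive blocks $Y_1,Y_2,\dots$ of sizes $s_1,s_2,\dots$. Let $R_\bs$ be the ring of polynomials symmetric in each block. Let $\bs^j$ be the sequence obtained by replacing $s_j,s_{j+1}$ with their sum, so that $R_{\bs^j}\subset R_\bs$. We call $R_\bs$ a \emph{merge} when viewed as an $(R_{\bs^j},R_\bs)$-bimodule, and a \emph{split} when viewed as an $(R_\bs,R_{\bs^j})$-bimodule.

Let $\cS$ be the 2-category of singular Soergel bimodules. Its objects are the sequences $\bs$, together with a zero object. Its 1-morphisms are the summands of finite sums of shifts of tensor products of merges and splits. By (N1) they are projective on each side.

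Send a weight $\bs\in\Z_{\ge0}^m$ to itself and every other weight to zero, and put
\[
\Gamma(\cE_i1_\bs)=R_{(\dots,s_i,1,s_{i+1}-1,\dots)}\{-s_i\},\qquad
\Gamma(\cF_i1_\bs)=R_{(\dots,s_i-1,1,s_{i+1},\dots)}\{-s_{i+1}\}.
\]
The variable in the new block of size one is the \emph{rung variable}. In a product of two such bimodules, $\xi'$ and $\xi$ denote the rung variables of the left and right factors. For $\cE_i\cE_j$ with $i\neq j$ we call them $\xi_i$ and $\xi_j$. Write $A=Y_i$ and $B=Y_{i+1}$ for the blocks of the ring $R_\bs$ acting on the right, and $a,b$ for their sizes.

\begin{theorem}[{\cite{KL3}, \cite[Section~4]{MSV}}]\label{thm:flag}
There is a 2-functor $\Gamma\colon\cU\to\cS$ under which a dot multiplies by the rung variable, and the cups and caps are the right $R_\bs$-linear maps
\[
\begin{array}{lll}
\cF_i\cE_i1_\bs:&1\mapsto\pi_A(\xi'),&\xi'^{\,p}\xi^q\mapsto(-1)^{b-1}\sh_{p+q-b+1}(B),\\[3pt]
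\cE_i\cF_i1_\bs:&1\mapsto(-1)^b\pi_B(\xi'),&\xi'^{\,p}\xi^q\mapsto\sh_{p+q-a+1}(A).
\end{array}
\]
The crossing on $\cE_i\cE_j1_\bs$ sends a polynomial $\phi$ in the rung variables to
\[
\phi\quad(j\ne i,i-1),\qquad(\xi_i-\xi_j)\phi\quad(j=i-1),\qquad
\frac{\phi(\xi',\xi)-\phi(\xi,\xi')}{\xi'-\xi}\quad(j=i).
\]
\end{theorem}

\begin{proof}
A \emph{state} is an ordered partition of $\{y_1,\dots,y_N\}$ into $m$ possibly empty blocks. A \emph{path} for a word $\cX$ in the $\cE_i,\cF_i$ starts at $(Y_1,\dots,Y_m)$ and takes one step for each letter, from right to left. The letter $\cE_i$ moves a variable from block $i+1$ to block $i$, and $\cF_i$ moves one in the opposite direction.

By (N1), $\Gamma(\cX1_\bs)$ is obtained from $R_\bs$ by successively adjoining the rung variables as roots of monic polynomials. So it is free over $R_\bs$ and spanned by monomials in the rung variables. Since the roots are distinct, extending scalars to $\Bbbk(y_1,\dots,y_N)$ gives the algebra of all functions on paths. A rung variable evaluates to the variable being moved, and the left action is evaluation at the final state.

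We describe the generators by matrices. Cups and caps involve only \emph{loops}, which move a variable $u$ and then move it back. Their entries are
\[
\begin{array}{lll}
\cF_i\cE_i,\ u\in B:&\text{cup }\prod_{y\in A}(u-y),&\text{cap }\prod_{y\in B\setminus u}(y-u)^{-1},\\[3pt]
\cE_i\cF_i,\ u\in A:&\text{cup }\prod_{y\in B}(y-u),&\text{cap }\prod_{y\in A\setminus u}(u-y)^{-1}.
\end{array}
\]
Consider a path for $\cE_i\cE_j$ in which the left letter moves $u$ and the right letter moves $v\neq u$. The crossing has entry $\kappa_{ij}(u,v)$ from this path to the one making the same moves in the other order. Here $\kappa_{ij}(u,v)$ is $1$, $u-v$ or $(u-v)^{-1}$ in the three cases of the theorem. For $i=j$ there is also a diagonal entry $(u-v)^{-1}$.

By \eqref{eq:lag}, these matrices act on polynomials by the stated formulas. They connect only paths with the same endpoints. Hence the formulas give well-defined bimodule maps, whose degrees are the required ones. It remains to check the relations.

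(U1). For an ordered partition $Y$ put $\mu(Y)=\prod(y'-y)$, taken over all $y$ in an earlier block than $y'$. For a step $e$ between $Y$ and $Y'$, define $\mu(e)$ by making the moving variable a block of its own, between the two blocks involved. The loop at $Y$ along $e$ has cap entry $\mu(Y)/\mu(e)$ and cup entry $\mu(e)/\mu(Y')$. This gives the zigzag identities. For a path $p$, let $\nu(p)$ be the product of $\mu$ over its interior states divided by the product of $\mu$ over its steps. Both rotations transpose a matrix and multiply the entry from $p$ to $p'$ by $\nu(p')/\nu(p)$, so they agree.

(U2). The formulas for dots and crossings are those of the polynomial representation of the KLR algebra \cite[Section~3.2]{Rou}.

(U3). Consider a path in which $\cE_i$ moves $u$ and $\cF_j$ moves $v\ne u$. A sideways crossing interchanges the two moves, and its entry is the product of a cup, a crossing and a cap entry. The cup and cap entries are products over the same block, taken on opposite sides of the move of $u$. They cancel except for a possible factor involving $u$. What remains is $\kappa_{ij}(u,v)^{-1}$ for $\cF_j\cE_i\to\cE_i\cF_j$, and $\kappa_{ji}(v,u)^{-1}$ in the other direction. This cancels the crossing entry, so the total is $1$. For $i\ne j$ every path is of this kind.

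(U4). By \eqref{eq:lag}, the bubbles with $d\geq0$ are the coefficients of $z^{-d-1}$ in
\[
(-1)^b\pi_B/\pi_A\qquad\text{and}\qquad(-1)^{b-1}\pi_A/\pi_B .
\]
These series have the required leading terms and their product is $-1$. So they equal $c(z)$ and $\tilde c(z)$.

(U5). Away from loops the relation follows from the computation in (U3). On loops, the diagonal entry of the crossing shows that the sideways crossings have entries
\[
\prod_{y\in A\setminus u}\frac{v-y}{u-y}\quad\text{from $u\in A$ to $v\in B$},\qquad
\prod_{y\in B\setminus v}\frac{u-y}{v-y}\quad\text{from $v$ to $u$}.
\]
Write a function on the loops of $\cE_i\cF_i$ as $\phi|_A$, for a polynomial $\phi$ of degree less than $a$. By \eqref{eq:lag}, the two crossings send it first to $\phi|_B$ and then to $\rem_B(\phi)|_A$. Also $\sum_{d\ge0}\mathrm{cap}(\xi^d\phi)z^{-d-1}=\phi/\pi_A$. Hence the sum in (U5) is the cup $(-1)^b\pi_B$ times the polynomial part of $\tilde c\,\phi/\pi_A$, which is $-\pi_B\quo_B(\phi)$. The relation therefore reads $\rem_B(\phi)=\phi-\pi_B\quo_B(\phi)$. For $\cF_i\cE_i$ the same computation gives $\rem_A(\phi)=\phi-\pi_A\quo_A(\phi)$.
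\end{proof}

\section{The redotted Webster algebra as an endomorphism algebra}\label{sec:W}

\subsection{The algebra $W(\bs,n)$}
Let $\Seq(\bs,n)$ be the set of ways to place $n$ black points among red points labelled $s_1,\dots,s_m$ in this order. The algebra $W(\bs,n)$ is spanned by braid-like diagrams between such sequences in which red strands do not cross each other. Products are read from bottom to top, and $e(\bi)$ is the identity diagram of $\bi$.

Black strands carry dots, and $x_r$ denotes a dot on the $r$-th black strand. The $j$-th red strand carries dots labelled by $\Sym(Y_j)$. So the dots at any one height form the commutative ring
\[
P_\bs=R_\bs[x_1,\dots,x_n].
\]
Put $f_j=\pi_{Y_j}$. Besides isotopy, the relations are as follows.
\begin{itemize}
\item Black strands satisfy the nilHecke relations, and all dots slide through red-black crossings.
\item A double crossing of the $j$-th red strand with the $r$-th black strand equals $f_j(x_r)$.
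\item The triple crossing move holds for the colours (red, black, black) and (black, black, red).
\item For (black, red, black), with $\psi_1,\psi_2$ the left and right crossings,
\[
\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=\frac{f_j(x_r)-f_j(x_{r+1})}{x_r-x_{r+1}}.
\]
\end{itemize}
A black crossing has degree $-2$, and a crossing with the $j$-th red strand has degree $s_j$.

\subsection{Pairs}
Let $Z_\bs=R_\bs\otimes\Lambda$. By (N1) and (N2), $\END_{Z_\bs}(P_\bs)=R_\bs\otimes\nh_n$.

\begin{definition}
A \emph{pair} over $Z_\bs$ is a graded $Z_\bs$-module $M$ with a graded submodule $M'$. A morphism of pairs is a module map carrying the one submodule into the other. Write $[M,q]$ for the pair $qM\subset M$. For $\bi\in\Seq(\bs,n)$ put
\[
q_\bi=\prod_{\substack{\text{red $j$ to the left}\\ \text{of black $r$ in }\bi}}f_j(x_r),\qquad
L_\bi=[P_\bs,q_\bi]\{-\tfrac12\deg q_\bi\},\qquad
L_\bs=\bigoplus_{\bi\in\Seq(\bs,n)}L_\bi .
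\]
\end{definition}

Let a diagram act on $P_\bs$ by the following rule.
\begin{itemize}
\item[($*$)] Dots act by multiplication and black crossings by $\partial_r$. A black strand with variable $x$ crossing a red strand with alphabet $Y$ acts by $\pi_Y(x)$ if it moves to the right, and by $1$ if it moves to the left.
\end{itemize}
The relations hold. For the triple crossings, this is because $f_j(x_r)f_j(x_{r+1})$ commutes with $\partial_r$, and because $\partial_r\circ f_j(x_r)-f_j(x_{r+1})\partial_r$ is multiplication by $\partial_r(f_j(x_r))$. The other relations are immediate.

Each generator is a morphism of pairs of the correct degree. Indeed, $q_\bi$ gains or loses the factor $f_j(x_r)$ when a black strand moves right or left, and it is symmetric in the variables of adjacent black strands.

\begin{theorem}\label{thm:end}
Rule $(*)$ gives isomorphisms $e(\bj)W(\bs,n)e(\bi)\cong\HOM(L_\bi,L_\bj)$. Thus $W(\bs,n)\cong\END(L_\bs)$ as graded algebras.
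\end{theorem}

\begin{proof}
For each $w\in S_n$, choose a dotless diagram $\psi_w$ from $\bi$ to $\bj$ which permutes the black strands by $w$ and in which no two strands cross twice. Modulo diagrams with fewer crossings, dots slide freely, triple crossing moves hold, and double crossings vanish. Any word in the simple transpositions can be changed by braid moves into either a chosen reduced word or a word containing a square, and these moves create no red-red crossings. By induction on the number of crossings, the $\psi_w$ span $e(\bj)W(\bs,n)e(\bi)$ as a left $P_\bs$-module.

By (N2), $\psi_w$ acts as $g_w\partial_w$ plus terms involving shorter permutations, where
\[
g_w=\prod f_j(x_{w(r)}).
\]
The product is over those $(j,r)$ for which the $r$-th black strand starts to the left of the $j$-th red strand and ends to its right. So the images of the $\psi_w$ are linearly independent over $P_\bs$, and the map is injective.

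Now let $u=\sum_wu_w\partial_w$ be a nonzero morphism $L_\bi\to L_\bj$, and choose $w$ of maximal length with $u_w\neq0$. Since $u(q_\bi P_\bs)\subset q_\bj P_\bs$, we have $uq_\bi=q_\bj u'$ for some $u'\in\END_{Z_\bs}(P_\bs)$. Comparing coefficients of $\partial_w$ shows that $q_\bj$ divides $u_w\,w(q_\bi)$.

The polynomials $f_j(x_r)$ are pairwise coprime, and $g_w$ is the product of those that occur in $q_\bj$ but not in $w(q_\bi)$. Hence $g_w$ divides $u_w$. Subtracting $(u_w/g_w)\psi_w$ removes the term $u_w\partial_w$ and changes only shorter terms. Repeating this proves surjectivity.
\end{proof}

\section{Redotted bimodules}\label{sec:bim}

\subsection{Splitting and merging}

\begin{lemma}\label{lem:syl}
Let $K$ be a graded commutative ring, and let $f,g\in K[z]$ be homogeneous and monic, of degrees $d$ and $k$ in $z$. Up to shifts of the summands, there is an isomorphism of pairs of $K$-modules
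\[
[K[z]/(f),\,g]\oplus[K,1]^{\oplus k}\;\cong\;[K[z]/(g),\,f]\oplus[K,1]^{\oplus d}.
\]
\end{lemma}

\begin{proof}
Let $V_r$ be the module of polynomials of degree less than $r$, and let $I=(f,g)$. Division by $f$ gives $V_{d+k}=V_d\oplus fV_k$, and the second summand lies in $I$. The isomorphism $V_d\cong K[z]/(f)$ carries $I\cap V_d$ onto the ideal generated by $g$. So the pair $I\cap V_{d+k}\subset V_{d+k}$ is isomorphic to the left side. By symmetry it is isomorphic to the right side.
\end{proof}

Let $\bt=\bs^j$. The inclusion $R_\bt\subset R_\bs$ gives functors $\Ind=-\otimes_{R_\bt}R_\bs$ and $\Res$ between pairs over $Z_\bt$ and pairs over $Z_\bs$. Let $e\in W(\bs,n)$ be the sum of the $e(\bi)$ with no black strand between the red strands $j$ and $j+1$.

\begin{proposition}\label{prop:res}
We have $\Ind L_\bt=eL_\bs$ and $\Res L_\bs\in\add L_\bt$.
\end{proposition}

\begin{proof}
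The polynomial attached to the merged red strand is $f=f_jf_{j+1}$. So $q_\bk$, for $\bk\in\Seq(\bt,n)$, does not change when that strand is doubled. This is the first claim.

For the second we use induction on $s_j$. Suppose first that $s_j\le1$. Fix $\bi\in\Seq(\bs,n)$, and let $X$ be the set of black variables between the red strands $j$ and $j+1$. Let $\bk\in\Seq(\bt,n)$ be obtained by merging these red strands and placing all of $X$ on their left, and put $q=q_\bk$. If $s_j=0$ or $X$ is empty, then $q_\bi=q$, and $\Res L_\bi$ is a sum of shifts of $L_\bk$ by (N1).

Otherwise let $Y_j=\{y\}$ and $g=\pi_X$. Let $\bk'$ be obtained from $\bk$ by moving the last variable $x$ of $X$ to the right of the merged strand. Then
\[
q_\bi=\pm q\,g(y),\qquad q_{\bk'}=q\,f(x).
\]
Let $K\subset P_\bt$ be the subring of polynomials symmetric in $X$. It contains $Z_\bt$, $q$, and the coefficients of $f$ and $g$. By (N1), $K[y]\cong K[z]/(f)$ and $K[x]\cong K[z]/(g)$. Moreover $P_\bs$ is free over $K[y]$, and $P_\bt$ is free over both $K[x]$ and $K$. Hence $\Res L_\bi$, $L_{\bk'}$ and $L_\bk$ are nonempty finite sums of shifts of
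\[
[K[z]/(f),\,qg],\qquad[K[z]/(g),\,qf],\qquad[K,q],
\]
respectively. Multiplying the submodules in Lemma~\ref{lem:syl} by $q$ shows that $\Res L_\bi\in\add(L_{\bk'}\oplus L_\bk)$.

Now let $s_j\ge2$, and put
\[
\bu=(\dots,s_j-1,1,s_{j+1},\dots),\qquad\bv=(\dots,s_j-1,s_{j+1}+1,\dots).
\]
By (N1) and the first claim, $L_\bs$ is a summand of the restriction of $L_\bu$ to $Z_\bs$. So it suffices to show that the restriction of $L_\bu$ to $Z_\bt$ lies in $\add L_\bt$. Restrict first from $\bu$ to $\bv$, using the case already proved, and then from $\bv$ to $\bt$, using the inductive hypothesis.
\end{proof}

\subsection{Splitter and ladder bimodules}
There is a non-unital homomorphism $\Phi\colon W(\bs^j,n)\to W(\bs,n)$ with $\Phi(1)=e$. It doubles the $j$-th red strand and sends a dot $\se_d$ on that strand to $\sum_{d_1+d_2=d}\se_{d_1}(Y_j)\se_{d_2}(Y_{j+1})$. Checking on generators shows that, under Theorem~\ref{thm:end}, $\Phi$ is the functor $\Ind$ on morphisms.

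The \emph{splitter bimodules} of \cite{KLSY} are
\[
\bigtriangleup^j(\bs)=eW(\bs,n)\{-s_js_{j+1}\},\qquad\bigtriangledown^j(\bs)=W(\bs,n)e,
\]
with $W(\bs^j,n)$ acting through $\Phi$. Their elements are drawn as diagrams with a trivalent red vertex. The \emph{ladder bimodules} are
\begin{align*}
\sE_i^{(r)}1_\bs&=\bigtriangleup^i(\bu)\otimes_{W(\bu,n)}\bigtriangledown^{i+1}(\bu),&\bu&=(\dots,s_i,r,s_{i+1}-r,\dots),\\
\sF_i^{(r)}1_\bs&=\bigtriangleup^{i+1}(\bu)\otimes_{W(\bu,n)}\bigtriangledown^{i}(\bu),&\bu&=(\dots,s_i-r,r,s_{i+1},\dots).
\end{align*}
The target $\Bim(n)$ is the 2-category whose objects are the $\bs\in\Z_{\geq0}^m$ and a zero object. Its 1-morphisms are the summands of finite sums of shifts of tensor products of ladder bimodules, and its 2-morphisms are the degree-preserving bimodule maps.

\subsection{The 2-functor $\bH$}
Let $\cB$ be an $(R_\bt,R_\bs)$-bimodule in $\cS$, where $\bt$ is now arbitrary. Since $\cB$ is flat on the left, $-\otimes\cB=-\otimes_{R_\bt}\cB$ takes pairs over $Z_\bt$ to pairs over $Z_\bs$. Define
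\[
\bH(\cB)=\HOM(L_\bs,\;L_\bt\otimes\cB).
\]
By Theorem~\ref{thm:end}, this is a $(W(\bt,n),W(\bs,n))$-bimodule. A bimodule map $\alpha\colon\cB\to\cB'$ induces $\bH(\alpha)$ by composition with $1\otimes\alpha$.

\begin{theorem}\label{thm:H}
$\bH$ is a $\Bbbk$-linear 2-functor from $\cS$ to graded bimodules over the algebras $W(\bs,n)$, and it commutes with shifts. It sends the merge $R_\bs\{-s_js_{j+1}\}$ to $\bigtriangleup^j(\bs)$ and the split $R_\bs$ to $\bigtriangledown^j(\bs)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:end} says that $\bH$ preserves identity 1-morphisms. Let $\cB'$ be an $(R_\bs,R_\br)$-bimodule in $\cS$. For any pair $M$ over $Z_\bs$, consider
\begin{equation}\label{eq:comp}
\HOM(L_\bs,M)\otimes_{W(\bs,n)}\bH(\cB')\longrightarrow\HOM(L_\br,M\otimes\cB'),\qquad u\otimes v\mapsto(u\otimes1)\circ v.
\end{equation}
This map is natural in $M$ and is an isomorphism for $M=L_\bs$. So it is an isomorphism for all $M\in\add L_\bs$.

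Tensoring with a merge is $\Ind$ and tensoring with a split is $\Res$. Proposition~\ref{prop:res} therefore gives $L_\bt\otimes\cB\in\add L_\bs$ for every $\cB$ in $\cS$. Taking this pair as $M$, we obtain bimodule isomorphisms
\[
\bH(\cB)\otimes_{W(\bs,n)}\bH(\cB')\cong\bH(\cB\otimes_{R_\bs}\cB').
\]
They are natural, associative and unital, because they are given by composition of maps.

Finally, let $\bt=\bs^j$. The unshifted merge is sent to $\HOM(L_\bs,\Ind L_\bt)=eW(\bs,n)$. The split is sent to
\[
\HOM(L_\bt,\Res L_\bs)=\HOM(\Ind L_\bt,L_\bs)=W(\bs,n)e.
\]
In both cases $W(\bt,n)$ acts through $\Ind=\Phi$.
\end{proof}

In particular,
\begin{equation}\label{eq:ladder}
\begin{aligned}
\bH\bigl(R_{(\dots,s_i,r,s_{i+1}-r,\dots)}\{-rs_i\}\bigr)&\cong\sE_i^{(r)}1_\bs,\\
\bH\bigl(R_{(\dots,s_i-r,r,s_{i+1},\dots)}\{-rs_{i+1}\}\bigr)&\cong\sF_i^{(r)}1_\bs .
\end{aligned}
\end{equation}
So $\bH\Gamma$ is a 2-functor $\cU\to\Bim(n)$ sending $\cE_i$ and $\cF_i$ to $\sE_i=\sE_i^{(1)}$ and $\sF_i=\sF_i^{(1)}$.

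\section{Bimodule homomorphisms}\label{sec:maps}

We now check that $\bH\Gamma$ agrees with $\Psi$ on generating 2-morphisms.

\subsection{The assignment $\Psi$}\label{sec:psi}
In \cite[Sections~6 and~7]{KLSY} the maps are specified by their values on the diagrams below. The letter $X$ denotes the variables of a black strand of thickness $k\ge0$. Black strands that are not mentioned run vertically. The symbols $A,B,a,b,\xi,\xi'$ are as in Section~\ref{sec:U}, so that $A$ and $B$ label the bottoms of the uprights $i$ and $i+1$, and $\xi'$ is a dot on the upper rung.

\begin{enumerate}
\item \emph{Dots and most crossings.} A dot adds a dot to the rung. The crossing on $\cE_i\cE_i$ applies the divided difference to the dots on the two rungs. For $j\ne i,i-1$, the crossing on $\cE_i\cE_j$ exchanges the heights of the rungs.

\item \emph{The crossing $\cE_{i+1}\cE_i\to\cE_i\cE_{i+1}$.} In the source, let $X$ cross the middle upright leftwards, between the two rungs. In the target, let $G_0$ be the diagram in which $X$ crosses the middle upright below both rungs. Let $G_1$ be the diagram in which a thin strand splits off on the right and crosses above both rungs instead. The image is
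\[
(\xi_{i+1}-\xi_i)G_0\quad(k=0),\qquad G_0-G_1\quad(k=1),\qquad-G_1\quad(k\ge2).
\]

\item \emph{Caps.} Take the square ladder with $\delta$ dots on a rung and with $X$ running vertically between the uprights. Its image is
\[
\varepsilon\sum_{d=0}^k(-1)^{k-d}\,\se_d(X)\,\sh_{k-d+\delta-|Y|+1}(Y),
\]
where $(\varepsilon,Y)=((-1)^{b-1},B)$ for $\cF_i\cE_i$ and $(\varepsilon,Y)=(1,A)$ for $\cE_i\cF_i$.

\item \emph{Cups.} Let $D_0$ be the dotless square ladder in (3). Let $D_1$ be the diagram in which a thin strand splits off from $X$, passes outside the square, and rejoins $X$. It passes on the left for $\cF_i\cE_i$ and on the right for $\cE_i\cF_i$, and $D_1=0$ if $k=0$. Put
\[
Q_Y(z)=\sum_{d_1+d_2+d_3=|Y|-k}(-1)^{d_3}\,\sh_{d_1}(X)\,z^{d_2}\,\se_{d_3}(Y).
\]
The identity diagram with $X$ between the uprights is sent to
\begin{align*}
(-1)^{k-1}D_1+(-1)^kQ_A(\xi')D_0&\quad\text{in }\sF_i\sE_i1_\bs,\\
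(-1)^bD_1+(-1)^{b+k}Q_B(\xi')D_0&\quad\text{in }\sE_i\sF_i1_\bs .
\end{align*}
\end{enumerate}

\subsection{Comparison with $\bH\Gamma$}
By definition there is an inclusion
\[
e(\bj)\bH(\cB)e(\bi)\subset\HOM_{Z_\bs}(P_\bs,\cB[x_1,\dots,x_n])=\cB\otimes\nh_n,
\]
on which $\bH(\alpha)$ acts as $\alpha\otimes1$. We call the image of a diagram its \emph{value}. Two combinations of diagrams with the same boundary are thus equal exactly when their values are equal.

By \eqref{eq:comp}, values are computed by rule $(*)$, with red vertices contributing $1$. A vertical black strand crosses an $\sE$-rung rightwards and an $\sF$-rung leftwards. It therefore contributes $x-\xi$ at an $\sE$-rung with variable $\xi$, and $1$ at an $\sF$-rung. We omit the idempotents of thick strands from the notation.

\begin{proposition}\label{prop:compare}
The 2-functor $\bH\Gamma$ acts on generating 2-morphisms by the formulas \textup{(1)--(4)}.
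\end{proposition}

\begin{proof}
(1) The factor contributed by the vertical strands does not depend on the heights of the rungs. For $\cE_i\cE_i$ it is symmetric in the two rung variables, so it commutes with the divided difference.

(2) Vertical strands contribute the same factor to both sides, so we ignore them. The source diagram has value $1$, and we must show that the proposed image has value $\xi_{i+1}-\xi_i$. In the target, a strand passing below contributes $x-\xi_i$, and one passing above contributes $x-\xi_{i+1}$. This settles $k\le1$. For $k\ge2$, equations \eqref{eq:merge} and \eqref{eq:lag} give
\[
G_1=\sum_{x\in X}(x-\xi_{i+1})\prod_{x'\in X\setminus x}\frac{x'-\xi_i}{x'-x}
=\rem_X(z-\xi_{i+1})\big|_{z=\xi_i}=\xi_i-\xi_{i+1}.
\]

(3) Exactly one rung is an $\sE$-rung, and the cap of Theorem~\ref{thm:flag} identifies the two rung variables. So we are applying that cap to
\[
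\xi^\delta\prod_{x\in X}(x-\xi)=\sum_d(-1)^{k-d}\se_d(X)\,\xi^{k-d+\delta},
\]
which gives the formula.

(4) Expanding $\pi_Y/\pi_X$ in powers of $z^{-1}$ shows that $Q_Y=\quo_X(\pi_Y)$. In $\sE_i\sF_i1_\bs$ we have $D_0=(-1)^k\pi_X(\xi')$ and
\[
D_1=\sum_{x\in X}\pi_B(x)\prod_{x'\in X\setminus x}\frac{x'-\xi'}{x'-x}=\rem_X(\pi_B)(\xi').
\]
The proposed image therefore has value $(-1)^b\pi_B(\xi')$, which is the cup of Theorem~\ref{thm:flag}.

In $\sF_i\sE_i1_\bs$, let $A'$ be the alphabet at the top of upright $i$. In the same way,
\[
D_0=(-1)^k\pi_X(\xi),\qquad D_1=(-1)^{k-1}\rem_X(\pi_{A'})(\xi).
\]
The middle edge of that upright gives $\pi_A(z)(z-\xi)=\pi_{A'}(z)(z-\xi')$. Hence
\[
Q_A(\xi')=[z^{-1}]\frac{\pi_A}{(z-\xi')\pi_X}=[z^{-1}]\frac{\pi_{A'}}{(z-\xi)\pi_X}=Q_{A'}(\xi).
\]
Taking $X$ empty in this identity also gives $\pi_A(\xi')=\pi_{A'}(\xi)$. So the proposed image has value
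\[
\rem_X(\pi_{A'})(\xi)+Q_{A'}(\xi)\pi_X(\xi)=\pi_{A'}(\xi)=\pi_A(\xi'),
\]
as required.
\end{proof}

\section{Main theorems}

\begin{theorem}\label{thm:2rep}
For all $m$ and $n$, the assignments $\cE_i1_\bs\mapsto\sE_i1_\bs$ and $\cF_i1_\bs\mapsto\sF_i1_\bs$, together with the formulas of Section~\ref{sec:psi}, extend to a 2-functor $\Psi\colon\cU\to\Bim(n)$.
\end{theorem}

\begin{proof}
Take $\Psi=\bH\Gamma$. It is a 2-functor by Theorems~\ref{thm:flag} and~\ref{thm:H}. It has the prescribed values by \eqref{eq:ladder} and Proposition~\ref{prop:compare}.
\end{proof}

The divided powers $\cE_i^{(r)}$ and $\cF_i^{(r)}$ are the suitably shifted images of primitive nilHecke idempotents on $\cE_i^r$ and $\cF_i^r$. Under $\Gamma$ these idempotents cut out the polynomials symmetric in the $r$ rung variables, giving the two Soergel bimodules in \eqref{eq:ladder}. Thus $\Psi$ sends the divided powers to $\sE_i^{(r)}$ and $\sF_i^{(r)}$.

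Let $\sT_i1_\bs$ be the image under $\Psi$ of the Rickard complex \cite{CR,CK}. With $(a,b)=(s_i,s_{i+1})$, its term in homological degree $r\geq0$ is
\[
\sE_i^{(b-a+r)}\sF_i^{(r)}1_\bs\langle r\rangle\quad(a\le b),\qquad
\sF_i^{(a-b+r)}\sE_i^{(r)}1_\bs\langle r\rangle\quad(a\ge b).
\]
Let $1_\bs\sT_i'$ be the image of the adjoint Rickard complex. Both are bounded. Write $\mathsf C_i$ and $\mathsf C_i'$ for the images of the same complexes under $\Gamma$, so that $\sT_i=\bH(\mathsf C_i)$ and $\sT_i'=\bH(\mathsf C_i')$. We quote two results, neither of which involves black strands.

\begin{itemize}
\item[(a)] The complexes $\mathsf C_i$ and $\mathsf C_i'$ are mutually inverse, and the $\mathsf C_i$ satisfy the braid relations, up to homotopy equivalence of complexes in $\cS$. This is \cite[Theorem~6.3]{CK}, building on \cite{CR}, applied to $\Gamma$. It is stated in this form in \cite[Proposition~2.25]{HRW}.
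\item[(b)] Rouquier's assignment of complexes of Soergel bimodules over $\Bbbk[y_1,\dots,y_m]$ to braid words extends to a functor from the category of braid cobordisms to the homotopy category. This is \cite[Theorem~1]{EK}, whose proof works over $\Z$.
\end{itemize}

\begin{theorem}\label{thm:braid}
On the homotopy categories of $W(\bs,n)$-modules there are isomorphisms of functors
\begin{itemize}
\item $\sT_i\sT_i'\cong\Id\cong\sT_i'\sT_i$,
\item $\sT_i\sT_j\cong\sT_j\sT_i$ for $|i-j|>1$,
\item $\sT_i\sT_j\sT_i\cong\sT_j\sT_i\sT_j$ for $|i-j|=1$.
\end{itemize}
For $\bs=(1^m)$, the resulting action on $K^b(W(1^m,n)\text{-}\mathrm{mod})$ is strong, that is, functorial under braid cobordisms.
\end{theorem}

\begin{proof}
The 2-functor $\bH$ is additive, so it preserves tensor products of complexes, chain maps and homotopies. Applying it to the equivalences in (a) gives the three isomorphisms.

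For $\bs=(1^m)$, put $R=\Bbbk[y_1,\dots,y_m]$. Then $\Gamma(\cE_i\cF_i1_\bs)=R\otimes_{R^{\sigma_i}}R\{-1\}$. By Theorem~\ref{thm:flag}, the cap is multiplication and the cup is $1\mapsto1\otimes y_{i+1}-y_i\otimes1$. These are the differentials of the two-term complexes $\mathsf C_i'$ and $\mathsf C_i$, which are therefore Rouquier's complexes. Composing the functor in (b) with $\bH$ gives the strong action.
\end{proof}

\end{document}
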